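\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}

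\begin{document}

\title{Point Configurations and Unipotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck-Knudsen and Losev-Manin spaces compactify configurations on the line in such a way that forgetting a point is a flat morphism. We determine all actions of unipotent groups, in any dimension, whose configuration spaces have compactifications with equidimensional forgetful maps: a faithful action has them if and only if it is generically free. For a unipotent group acting on itself we construct them as blow-ups of weighted projective spaces and, from dimension two on, identify them with normalised Chow quotients. The obstruction in the remaining cases is birational and applies to every connected linear algebraic group.
\end{abstract}

\maketitle

\section{Introduction}

Let a linear algebraic group $G$ act on a variety $X$ over an algebraically closed field $\KK$ of characteristic zero. We want to compactify the space of configurations of $n$ points of $X$ up to $G$, compatibly for all $n$. The model is the Grothendieck-Knudsen space $\overline M_{0,n}$. It is a Chow quotient of $\PP_1^n$ and a blow-up of a projective space \cite{kapranov}, its strata are indexed by trees, and the forgetful map $\overline M_{0,n+1}\to\overline M_{0,n}$ is a flat family \cite{knudsen}. The Losev-Manin spaces $\overline L_n$ play the same role for the group $\KK^*$, see \cite{losev_manin}.

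For the unipotent group $\Ga$ acting on the line there are several answers. B\"aker \cite{baeker} defines a limit quotient for unipotent actions under a finiteness assumption on invariants, and compactifies that of $\PP_1^n$ by a blow-up of $\PP_1^{n-1}$. Modular compactifications are due to Ma'u and Woodward \cite{mau_woodward} and to Zahariuc \cite{zahariuc}.

In higher dimension two kinds of behaviour are known. Points in affine space up to translation and homothety are compactified by the smooth spaces of Chen, Gibney and Krashen \cite{cgk}, which are normalised Chow quotients by a theorem of Gallardo and Giansiracusa \cite{gallardo_giansiracusa}. In contrast, the Chow quotients of $\PP_2^n$ by $\mathrm{PGL}(3,\KK)$ have arbitrarily singular boundary strata, see Lafforgue \cite{lafforgue} and Keel and Tevelev \cite{keel_tevelev}. Results of the second kind concern one particular compactification and leave open whether a better one exists.

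We decide this for all unipotent groups. By a {\it Knudsen system} we mean normal complete birational models of $X^n/G$, for all large $n$, between which all relabelling and forgetful maps are equidimensional morphisms, see Definition~\ref{def:system}. Nothing further is required of the singularities or the boundary. To include the Losev-Manin case we state the result for nilpotent groups, i.e.\ products of a torus and a unipotent group.

\begin{introtheorem}
\label{thm:A}
A faithful action of a connected nilpotent linear algebraic group on a variety admits a Knudsen system if and only if it is generically free.
\end{introtheorem}

One implication is a special case of an obstruction for arbitrary groups.

\begin{introtheorem}
\label{thm:B}
If a faithful action of a connected linear algebraic group $G$ on a variety $X$ admits a Knudsen system, then every unipotent subgroup of $G$ acts generically freely on $X$.
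\end{introtheorem}

The other implication rests on an explicit construction. The lower central series of a unipotent group $G$ defines an equivariant completion $\overline G$, which is a weighted projective space.

\begin{introtheorem}
\label{thm:C}
Let $G\neq 1$ be a unipotent group acting on itself by left translations. Then $G^n/G$ has a canonical projective compactification $Q_n$ with the following properties.
\begin{enumerate}
\item It is stratified by rooted trees, and it is covered by finite abelian quotients of open subsets of toric varieties.
\item The $Q_n$ form a Knudsen system. In the toric charts the map $Q_{n+1}\to Q_n$ is smooth or, up to a smooth factor, of the form $uv=s$.
\item It is the normalised blow-up of a weighted projective space in explicit subschemes. Further blow-ups give a small resolution by an orbifold with normal crossing boundary.
\item If $\dim G\ge 2$, it is the normalised Chow quotient of $\overline G{}^n$ by $G$.
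\end{enumerate}
\end{introtheorem}

For example, the action of $\Ga^2$ on the plane by translations has a Knudsen system. Its action by $(x,y)\mapsto(x,y+a+bx)$ has none, whichever models one chooses. Theorem~\ref{thm:B} also excludes $\mathrm{PGL}(d+1,\KK)$ acting on $\PP_d$ for $d\ge2$. For groups that are not nilpotent we prove only this necessary condition, and we do not claim that it is sufficient.

The construction of $Q_n$ is a weighted, non-commutative form of the screens of Fulton and MacPherson \cite{fulton_macpherson}. For $G=\Ga$ its charts are those of \cite{mau_woodward}, and the small resolution follows the idea of ordering scales from \cite{ulyanov,zahariuc_small}. The proof of Theorem~\ref{thm:B} is in the spirit of the incidence constructions of von Staudt and Mn\"ev. A general action has no incidence theorems to work with, and we replace them by a percolation property of nilpotent groups.

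Section~\ref{sec:systems} introduces Knudsen systems and their lifting property. We construct $Q_n$ in Section~\ref{sec:construction} and finish the proof of Theorem~\ref{thm:C} in Section~\ref{sec:chow}. Section~\ref{sec:percolation} contains the percolation result, which is used in Section~\ref{sec:obstruction} to prove Theorems~\ref{thm:B} and~\ref{thm:A}.

\tableofcontents

\section{Knudsen systems}
\label{sec:systems}

This section translates equidimensionality into a statement about one-parameter families of configurations. Varieties are irreducible and separated, and $G$ is a connected linear algebraic group acting faithfully on $X$.

\begin{definition}
\label{def:system}
A {\it Knudsen system} is a sequence $(W_n)_{n\ge n_0}$ of normal complete varieties with $\KK(W_n)=\KK(X^n)^G$ and the following property. For $n_0\le k\le n$ and every injection $\{1,\ldots,k\}\to\{1,\ldots,n\}$, the induced rational map $W_n\dashrightarrow W_k$ is a morphism all of whose fibres have dimension $\dim W_n-\dim W_k$.
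\end{definition}

Let $\FF=\bigcup_e\KK((\eps^{1/e}))$ be the field of Puiseux series and $\OO$ its valuation ring. For a variety $Y$ we call $y\in Y(\FF)$ {\it integral} if it lies in $Y(\OO)$. The equation $\lim y=y_0$ means that $y$ is integral with reduction $y_0$.

Given a field $\KK\subseteq\LL\subseteq\FF$, we call $y$ {\it generic over $\LL$} if it lies in no proper closed subset of $Y_\LL$. If $Y$ is smooth and $\LL$ has finite transcendence degree over $\KK$, then such points are dense in $Y(\FF)$ for the valuation topology. Indeed, $\FF$ has infinite transcendence degree over $\LL$, so one can perturb \'etale coordinates by algebraically independent series of high order.

Now fix a Knudsen system and denote the rational quotient maps by $\pi_n\colon X^n\dashrightarrow W_n$. A point $x\in X^n(\FF)$ in the domain of $\pi_n$ has the {\it centre}
\[
 c(x)\ :=\ \lim\pi_n(x)\ \in\ W_n.
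\]
The centre of a tuple determines those of its subtuples, whenever they are defined.

The action on $X^m$ is generically free for large $m$, because a further general point reduces the dimension of an infinite stabiliser and makes a finite one trivial. Fix such an $m\ge n_0$. By Rosenlicht's theorem on rational quotients \cite{rosenlicht,popov_vinberg} there are dense open $G$-stable subsets
\[
 \Omega_m\subseteq X^m,\qquad \Omega_{m+1}\subseteq\Omega_m\times X
\]
on which $\pi_m$ and $\pi_{m+1}$ are principal $G$-bundles over open subsets of $W_m$ and $W_{m+1}$.

\begin{lemma}
\label{lem:frames}
In the above notation the following holds.
\begin{enumerate}
\item If $b\in X^m(\FF)$ and $g\in G(\FF)$ satisfy $\lim b=\lim gb\in\Omega_m$, then $\lim g=1$.
\item Let $a\in\Omega_{m+1}$ and $b\in\Omega_{m+1}(\FF)$. Then $c(b)=\pi_{m+1}(a)$ holds if and only if $\lim g^{-1}b=a$ for some $g\in G(\FF)$.
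\end{enumerate}
\end{lemma}

\begin{proof}
The map $G\times\Omega_m\to\Omega_m\times\Omega_m$, $(g,b)\mapsto(gb,b)$ is a closed embedding, which gives (i). In (ii) suppose $c(b)=\pi_{m+1}(a)$. Since $\pi_{m+1}$ is smooth on $\Omega_{m+1}$, Hensel's lemma lifts $\pi_{m+1}(b)$ to an integral point with limit $a$. This point lies in the $G(\FF)$-orbit of $b$. The converse is clear.
\end{proof}

\begin{proposition}
\label{pro:lifting}
Let $m\le k\le n$, let $f\colon W_n\to W_k$ forget the last $n-k$ points, and let $\Omega\subseteq X^n$ be dense and open. Suppose that $x\in X^k(\FF)$ is generic over $\KK$ and that $w\in W_n$ satisfies $f(w)=c(x)$. Then $x$ extends to a tuple $y\in\Omega(\FF)$ with $c(y)=w$.
\end{proposition}

\begin{proof}
We may assume that $\pi_n$ is defined on $\Omega$ and separates orbits there. The point $\pi_k(x)$ gives a morphism $\Spec\OO_0\to W_k$ for some $\OO_0=\KK[[\eps^{1/e}]]$. Let $Z\to\Spec\OO_0$ be the pullback of $f$.

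As $x$ is generic, $Z_\FF$ is a base extension of the generic fibre of $f$. It has dimension $(n-k)\dim X$, and it is irreducible because $\KK(X^k)^G$ is algebraically closed in $\KK(X^n)^G$. The extensions of $x$ in $\Omega(\FF)$ form a non-empty open subset of $X^{n-k}_\FF$. On it $\pi_n$ is injective, since $x$ has trivial stabiliser. Hence its image contains a dense open subset $Z'\subseteq Z_\FF$. After enlarging $e$ we may assume that $Z'$ is defined over the fraction field of $\OO_0$.

An equidimensional morphism onto a normal variety is universally open, see \cite[14.4.4]{ega}. Thus $w$ lies in the closure of the generic fibre of $Z$, which is the closure of $Z'$. Choose a one-dimensional integral closed subscheme of this closure which passes through $w$ and meets $Z'$. It is finite over the complete ring $\OO_0$, so it yields a point of $Z'(\FF)$ with limit $w$. This point is $\pi_n(y)$ for an extension $y\in\Omega(\FF)$ of $x$.
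\end{proof}

\section{Point configurations on a unipotent group}
\label{sec:construction}

Here we construct the spaces $Q_n$ and prove parts (i) and (ii) of Theorem~\ref{thm:C}. Let $G$ be unipotent of dimension $d\ge1$, identified with its Lie algebra $\g$ by the exponential map. Choose a decomposition $\g=\g_1\oplus\g_2\oplus\ldots$ such that $\bigoplus_{l\ge j}\g_l$ is the $j$-th term of the lower central series. Let $\delta_t$ act on $\g_j$ by $t^j$, and let $w=(w_1,\ldots,w_d)$ be the weights of a homogeneous basis. By the Baker-Campbell-Hausdorff formula,
\[
 x*_ty\ :=\ \delta_t\big(\delta_t^{-1}x\cdot\delta_t^{-1}y\big)
\]
is polynomial in $t,x,y$. So it is a group law on $\g$ for every $t\in\KK$, including $t=0$. The inverse of $x$ is $-x$, and we have
\begin{equation}
\label{eq:dilation}
 \delta_s(x*_ty)\ =\ \delta_sx*_{st}\delta_sy.
\end{equation}

\begin{construction}
Set $N:=\{1,\ldots,n\}$. For a non-empty $K\subseteq N$ with $i:=\min K$ consider the weighted projective space
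\[
 P_K\ :=\ \big((\KK\times\g^{K\setminus\{i\}})\setminus\{0\}\big)/\KK^*\ =\ \PP(1,w,\ldots,w).
\]
For $(t,y)\in\KK\times\g^K$ we write $[t,y]\in P_K$ for the class of $\big(t,((-y_i)*_ty_j)_{j\ne i}\big)$. It is defined unless $t=0$ and all $y_j$ coincide. By \eqref{eq:dilation}, another base index $i\in K$ gives a canonically isomorphic space. The map $x\mapsto[1,x]$ identifies $G^K/G$ with the open subset $t\ne0$. We define $Q_n$ as the normalisation of the closure of $G^n/G$ in $\prod_KP_K$.
\end{construction}

The variety $Q_n$ is projective and contains $G^n/G$ as an open subset. All relabelling and forgetful maps between the $Q_n$ are morphisms. Two decompositions of $\g$ differ by a linear automorphism $\varphi$ preserving the lower central series. Then $\delta_t\varphi^{\pm1}\delta_t^{-1}$ is polynomial in $t$, so $Q_n$ does not depend on the decomposition.

A {\it tree} is a collection $\tau$ of non-empty subsets of $N$ with the following properties: it contains $N$, any two members are nested or disjoint, and every non-minimal member is the union of its {\it children}, the maximal members properly contained in it. We call the minimal members {\it blocks} and denote the set of the other members by $\tau^\circ$. For $\emptyset\ne K\subseteq N$ let $I(K)$ be the smallest member of $\tau$ containing $K$.

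\begin{construction}
\label{cst:charts}
Let $T_\tau$ be the torus with coordinates $t_I$, $I\in\tau^\circ$. For blocks $B$ we put $t_B:=1$ and $r_B:=0$. Let $Z_\tau\supseteq T_\tau$ be the affine toric variety of the cone
\[
 \sigma_\tau\ :=\ \{r\in\QQ^{\tau^\circ};\ r_I\ge r_J\text{ whenever $J$ is a child of $I$}\},
\]
and let $o\in Z_\tau$ be its fixed point. The characters $s_J:=t_I/t_J$, for $J$ a child of $I$, generate the dual cone.

We introduce a variable $y_J\in\g$ for each child $J$ of each $I\in\tau^\circ$, with $y_J:=0$ if $\min I\in J$. We also introduce a variable $y_j\in\g$ for each $j\in N$, with $y_j:=0$ if $j$ is minimal in its block. This leaves $n-1$ free variables. On $Z_\tau\times\g^{n-1}$ we define tuples $y^I\in\g^I$ recursively, for blocks $B$ and children $J$ of $I$, by
\begin{equation}
\label{eq:recursion}
 y^B_j:=y_j\quad(j\in B),\qquad\qquad
 y^I_j:=y_J*_{t_I}\delta_{s_J}(y^J_j)\quad(j\in J).
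\end{equation}
Note that $y^I_{\min J}=y_J$. Let $\hat V_\tau\subseteq Z_\tau\times\g^{n-1}$ be the open subset where $y^I_i\ne y^I_j$ holds whenever $i,j$ lie in different children of $I$.

The torus $T_\tau$ acts on $\hat V_\tau$: in the usual way on $Z_\tau$, and with its $I$-th factor acting through $\delta$ on the $y_J$ of the children of $I$. At every point of $\hat V_\tau$ and for each $I\in\tau^\circ$, some coordinate of these $y_J$ is non-zero. So $\hat V_\tau$ consists of stable points for the character $\prod t_I$, and the geometric quotient $V_\tau:=\hat V_\tau/T_\tau$ is a normal quasiprojective variety. We write $S_\tau\subseteq V_\tau$ for the image of the points over $o$.
\end{construction}

Setting one such coordinate equal to $1$ for each $I$ gives a {\it toric chart}. It is an open subset of the product of $Z_\tau$ with an affine space. The quotients of these charts by finite subgroups of $T_\tau$ form an open cover of $V_\tau$. Thus part (i) of Theorem~\ref{thm:C} is contained in the following.

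\begin{theorem}
\label{thm:charts}
The $V_\tau$ are open subsets of $Q_n$, and $Q_n$ is the disjoint union of the $S_\tau$. The projection $V_\tau\to P_K$ is given by $[t_I,(y^I_j)_{j\in K}]$ with $I=I(K)$.
\end{theorem}

The trees enter through a distance on $G(\FF)$. Set
\[
 \|g\|\ :=\ \min\{r\in\QQ_{\ge0};\ \delta_{\eps^r}(g)\text{ is integral}\}.
\]
We have $\|g^{-1}\|=\|g\|$, and \eqref{eq:dilation} gives $\|gh\|\le\max(\|g\|,\|h\|)$. For $x\in G(\FF)^n$ put $r_{ij}:=\|x_i^{-1}x_j\|$. The balls $\{j;\ r_{ij}\le r\}$ with $i\in N$ and $r\ge0$ then form a tree, the {\it tree of $x$}.

\begin{proof}[Proof of Theorem~\ref{thm:charts}]
By the definition of $\hat V_\tau$, the stated formulae define a morphism $V_\tau\to\prod P_K$. Over $T_\tau$ put $x:=\delta_{t_N}^{-1}(y^N)$. Then \eqref{eq:dilation} and \eqref{eq:recursion} yield
\begin{equation}
\label{eq:interior}
 y^I_j\ =\ \delta_{t_I}(x_{\min I}^{-1}\,x_j).
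\end{equation}
Hence the morphism identifies the part of $V_\tau$ over $T_\tau$ with an open subset of $G^n/G$, and it lifts to a birational morphism $V_\tau\to Q_n$.

Its fibres are finite. Indeed, after moving points by $T_\tau$, the images in the $P_I$ fix all the pairs $(t_I,y^I)$ with $I\in\tau$. These fix the variables $y_J$ and $y_j$, and also $s_B=t_I$ for a block $B$ with parent $I$. For $J\in\tau^\circ\setminus\{N\}$ they fix $\delta_{s_J}(y^J)$, and as $y^J\ne0$ this leaves finitely many values of $s_J$. By Zariski's Main Theorem, $V_\tau\to Q_n$ is an open embedding.

Every $q\in Q_n$ is the limit of the class of some $x\in G(\FF)^n$. Let $\tau$ be the tree of $x$ and $r_I$ the diameter of $I\in\tau$. Put $t_I:=\eps^{r_I}$ and define the $y^I$ by \eqref{eq:interior}. Then $\lim t=o$, the $y^I$ are integral, and $\lim y^I_i\ne\lim y^I_j$ holds if $r_{ij}=r_I>0$. Therefore $q\in S_\tau$.

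Finally, on $S_\tau$ we have $y^I_j=y_J$ for $j\in J$. So the image of $q\in S_\tau$ in $P_I$ shows whether $I\in\tau$ is a block and, if not, what its children are. Starting from $I=N$ we recover $\tau$ from $q$.
\end{proof}

\begin{remark}
\label{rem:tree}
The proof shows that the class of $x\in G(\FF)^n$ has its limit in $S_\tau$ if and only if $\tau$ is the tree of $x$.
\end{remark}

\begin{proposition}
\label{pro:forget}
In toric charts, the forgetful map $f\colon Q_{n+1}\to Q_n$ is smooth or is given by $uv=s_J$ up to a smooth factor. All its fibres have dimension $d$. In particular the $Q_n$ form a Knudsen system.
\end{proposition}

\begin{proof}
Let $\tau'$ be a tree on $N\cup\{n+1\}$, and let $\tau$ consist of the non-empty intersections of its members with $N$. By \eqref{eq:interior}, the map $f$ is induced by the map $\hat V_{\tau'}\to\hat V_\tau$ which forgets the additional coordinates.

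Suppose that some $I'\in\tau'$ has exactly the two children $\{n+1\}$ and $J$. Then $T_{\tau'}=T_\tau\times\KK^*$, and we put $u:=t_{I'}/t_J$. If $J=N$, then $Z_{\tau'}=Z_\tau\times\KK$ with coordinate $u$. Otherwise let $I$ be the parent of $J$ in $\tau$. The cone $\sigma_{\tau'}$ is cut out over $\sigma_\tau$ by $r_I\ge r_{I'}\ge r_J$, so with $v:=t_I/t_{I'}$ we get
\[
 Z_{\tau'}\ =\ V(uv-s_J)\ \subseteq\ Z_\tau\times\KK^2.
\]
In both cases there is one additional variable in $\g\setminus\{0\}$. Setting one of its coordinates equal to $1$ leaves a smooth factor of dimension $d-1$.

If there is no such $I'$, then $Z_{\tau'}=Z_\tau$ and $\hat V_{\tau'}$ is open in $\hat V_\tau\times\g$. Thus in all cases the map of charts has fibres of dimension $d$, and so has $f$.
\end{proof}

\section{The Chow quotient as blow-up}
\label{sec:chow}

We keep the notation of Section~\ref{sec:construction} and prove parts (iii) and (iv) of Theorem~\ref{thm:C}. Let $\mu$ be the least common multiple of $w_1,\ldots,w_d$. On $P_N$ we use the coordinates $t,y_2,\ldots,y_n$ and put $y_1:=0$. To $\emptyset\ne K\subseteq N$ with $i=\min K$, and to a partition $\mathcal R$ of $N$, we associate the ideal sheaves
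\[
 \mathfrak a_K:=\big\langle\,t^\mu,\ ((-y_i)*_ty_j)_\alpha^{\mu/w_\alpha};\ j\in K,\ 1\le\alpha\le d\,\big\rangle,
 \qquad
 \mathfrak a_{\mathcal R}:=\sum_{K\in\mathcal R}\mathfrak a_K.
\]
Blowing up several ideals means blowing up their pullbacks one after the other, in any order.

\begin{theorem}
\label{thm:blow-up}
The normalised blow-up of $P_N$ in all the $\mathfrak a_K$ is $Q_n$. The normalised blow-up $\tilde Q_n$ of $P_N$ in all the $\mathfrak a_{\mathcal R}$ is locally a finite quotient of a smooth variety in which the boundary has normal crossings. The morphism $\tilde Q_n\to Q_n$ contracts no divisor.
\end{theorem}

\begin{proof}
The generators of $\mathfrak a_K$ are sections of the line bundle $\OO_{P_N}(\mu)$. They define the composition of $P_N\dashrightarrow P_K$ with a finite morphism to a projective space. This gives the first assertion.

Each $\mathfrak a_K$ occurs among the $\mathfrak a_{\mathcal R}$. By \eqref{eq:interior} and the definition of $\hat V_\tau$, the pullback of $\mathfrak a_K$ to $\hat V_\tau$ is generated by $(t_N/t_{I(K)})^\mu$. So in the toric charts, the normalised blow-up of $\mathfrak a_{\mathcal R}$ subdivides $\sigma_\tau$ into the domains of linearity of $\max_{K\in\mathcal R}r_{I(K)}$. These functions include $\max(r_I,r_J)$ for all disjoint $I,J\in\tau^\circ$. The maximal cones of the common refinement are therefore given by
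\[
 r_{I_1}\ \ge\ r_{I_2}\ \ge\ \ldots\ \ge\ r_{I_l}\ \ge\ 0,
\]
for the total orders of $\tau^\circ$ refining inclusion. They are regular. Their rays are spanned by indicator vectors of subsets of $\tau^\circ$ which contain $N$ and are closed under passing to parents. Such a vector already spans a ray of $\sigma_\tau$, so no divisor is added.
\end{proof}

\begin{example}
For $G=\Ga$ the surface $Q_3$ is the blow-up of $\PP_2$ in three collinear points. Contracting the $(-2)$-curve gives the surface described in \cite{baeker} for $n=3$. For the Heisenberg group we have $Q_2=\PP(1,1,1,2)$, and $Q_3$ is a weighted blow-up of $\PP(1,1,1,1,1,2,2)$ in three disjoint copies of $\PP(1,1,2)$.
\end{example}

Put $\overline G:=\PP(1,w)$ and write its points as $(t:y)$. Left translation extends to $\overline G$ by $g\cdot(t:y)=(t:\delta_tg*_ty)$. If $\|g\|=r>0$, then the limit of $g\in G(\FF)$ in $\overline G$ is $(0:\lim\delta_{\eps^r}g)$. It follows that
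\begin{equation}
\label{eq:dominant}
 \|h\|<\|g\|\qquad\Longrightarrow\qquad \lim hg\ =\ \lim g\ =\ \lim gh\quad\text{in }\overline G.
\end{equation}
The {\it Chow quotient} of $\overline G{}^n$ is the closure of the family of general orbit closures in the Chow variety, see \cite{kapranov}.

\begin{theorem}
\label{thm:chow}
If $d\ge2$, then $Q_n$ is the normalisation of the Chow quotient of $\overline G{}^n$ by $G$.
\end{theorem}

\begin{proof}
The maps $x_{n+1}^{-1}x_j$ extend to a morphism $e\colon Q_{n+1}\to\overline G{}^n$. For $q\in Q_n$ set $C_q:=e(f^{-1}(q))$. This is the set of limits in $\overline G{}^n$ of all $x\in G(\FF)^n$ whose class has limit $q$. For general $q$ it is the corresponding orbit closure.

By Proposition~\ref{pro:forget}, the image of $(f,e)$ is equidimensional over the normal variety $Q_n$. Hence it defines a morphism from $Q_n$ to the Chow variety, sending $q$ to a cycle with support $C_q$, see \cite[I.3.17, I.3.21]{kollar}. This morphism is birational onto the Chow quotient. It remains to show that it is finite.

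Let $q\in S_\tau$, and let $q_{ij}\in\overline G$ be the value of $x_i^{-1}x_j$ at $q$. The set $C_q$ has points $z$ with $z_i=1\in G$, and each of them satisfies $z_j=q_{ij}$. So $C_q$ determines the $q_{ij}$, and with them the blocks of $\tau$. For $i,j$ in different blocks and $l\ne i,j$ we claim that
\begin{equation}
\label{eq:triple}
 l\notin I(\{i,j\})\qquad\iff\qquad C_q\ \subseteq\ \{z_l=q_{il}\}\cup\{z_i=z_j\}.
\end{equation}
Consider any $x$ whose class has limit $q$. By Remark~\ref{rem:tree} the left hand side means $r_{ij}<r_{il}$. Assume that this holds. If $\|x_i\|<r_{il}$, then \eqref{eq:dominant} gives $\lim x_l=q_{il}$. Otherwise $\|x_i\|>r_{ij}$, and \eqref{eq:dominant} gives $\lim x_i=\lim x_j$.

Now assume $r_{il}\le r_{ij}=:r$. Translate $x$ so that $x_i=\delta_{\eps^{-r}}(u)$ for a general $u\in\g$. Its limit $z$ then satisfies
\[
 z_i=(0:u),\qquad z_j=(0:u*_0\alpha),\qquad z_l=(0:u*_0\beta),
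\]
where $\alpha\ne0$ and $\beta$ do not depend on $u$. As $d\ge2$, the point $z_l$ varies with $u$. If $z_i=z_j$ held for general $u$, then replacing $u$ by $\delta_su$ and letting $s$ tend to $0$ would give $(0:u)=(0:\alpha)$. This is impossible for $d\ge2$, and \eqref{eq:triple} follows.

Every member of $\tau^\circ$ is of the form $I(\{i,j\})$, so $C_q$ determines $\tau$. Thus a fibre of our morphism lies in a single $S_\tau$, and the $q_{ij}$ are constant on it. The stratum $S_\tau$ is open in the product of an affine space and one weighted projective space for each $I\in\tau^\circ$. The latter has the coordinates $y_J$, where $J$ runs through the children with $\min I\notin J$. Since $(0:y_J)=q_{\min I,\min J}$ is constant on the fibre, the fibre lies in an affine open subset of this product. Being complete, it is finite.
\end{proof}

\section{Percolation in nilpotent groups}
\label{sec:percolation}

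This section provides the combinatorial input for Theorem~\ref{thm:B}. Let $\Gamma$ be a torsion-free nilpotent group with generators $\gamma_1,\ldots,\gamma_s$, and fix integers $m,r\ge1$. We say that $p\in\Gamma$ is {\it determined} by $\mathcal S\subseteq\Gamma$ if there are $m$ distinct indices $i$, each with a choice of sign, such that
\[
 p\gamma_i^{\pm1},\ p\gamma_i^{\pm2},\ \ldots,\ p\gamma_i^{\pm r}\ \in\ \mathcal S.
\]
The {\it closure} of $\mathcal S$ consists of the elements which can be reached by adjoining determined elements finitely many times. This is a form of bootstrap percolation, compare \cite{bsu} for the lattice $\mathbb Z^2$.

\begin{proposition}
\label{pro:percolation}
Suppose that for every non-zero homomorphism $\ell\colon\Gamma\to\RR$ there are at least $m$ indices $i$ with $\ell(\gamma_i)\ne0$. Then $\Gamma$ is the closure of a finite set.
\end{proposition}

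We write $|p|$ for the word length of $p$ and $\bar p$ for its image in $E:=\Gamma^{\mathrm{ab}}\otimes\RR$, on which we fix a Euclidean norm. The proof uses that two paths which stay close in $E$ drift apart only sublinearly in $\Gamma$. Estimates of this kind go back to Pansu \cite{pansu}.

\begin{lemma}
\label{lem:drift}
Fix $C>0$. Let $d_0=1$ and $d_k=a_kd_{k-1}b_k$ for $k=1,\ldots,n$, where $|a_k|$, $|b_k|$ and $\|\bar d_k\|$ are at most $C$. Then $|d_n|<n$ holds as soon as $n$ exceeds a bound depending only on $C$, on $\Gamma$ and on the choices above.
\end{lemma}

\begin{proof}
Embed $\Gamma$ as a lattice in its real Malcev completion. Split the Lie algebra as $\mathfrak n_1\oplus\ldots\oplus\mathfrak n_c$ along the lower central series, so that $\mathfrak n_1\cong E$. Write $p^{(j)}$ for the component of $\log p$ in $\mathfrak n_j$.

In the Baker-Campbell-Hausdorff expansion of $\log d_k-\log d_{k-1}$, every term contains $\log a_k$ or $\log b_k$. Hence $d_k^{(j)}-d_{k-1}^{(j)}$ is a polynomial in the $d_{k-1}^{(l)}$ with bounded coefficients and of weighted degree at most $j-1$, where $d^{(l)}_{k-1}$ has weight $l$.

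We show $d_k^{(j)}=O(n^{j-1})$, uniformly in $k\le n$, by induction on $j$. For $j=1$ this is assumed. For $j\ge2$ each monomial of the above polynomial is $O(n^{j-2})$, and we sum over $k$. By Guivarc'h's comparison of word length and homogeneous norm \cite{guivarch}, see also \cite[Section~2]{breuillard}, we have $|p|=O(1+\max_j\|p^{(j)}\|^{1/j})$ on $\Gamma$. Thus $|d_n|=O(n^{1-1/c})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:percolation}]
We may assume $\Gamma\ne1$. By compactness there is an $\eta>0$ such that every unit vector $u\in E$ satisfies $|\langle u,\bar\gamma_i\rangle|\ge2\eta$ for at least $m$ indices $i$. Expanding squared norms, we obtain a $\rho>0$ with the following property: if $\|v\|\ge\rho$, then there are $m$ indices $i$, each with a sign, such that
\begin{equation}
\label{eq:descent}
 \|v\pm j\bar\gamma_i\|\ \le\ \|v\|-\eta\qquad\text{for }j=1,\ldots,r.
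\end{equation}

Let $\mathcal S_0$ be a ball around $1$ in the word metric, and let $\mathcal T$ be the complement of its closure. No element of $\mathcal T$ is determined by $\Gamma\setminus\mathcal T$. So if $p\in\mathcal T$ and $q\in\Gamma$ satisfy $\|\bar p-\bar q\|\ge\rho$, then \eqref{eq:descent} provides an element $p\gamma_i^{\pm j}\in\mathcal T$ with $j\le r$ whose image is closer to $\bar q$ by at least $\eta$.

Suppose $\mathcal T\ne\emptyset$ and take $p_0\in\mathcal T$ of minimal length $n$. Choose a path $p_0=q_0,q_1,\ldots,q_n=1$ in the Cayley graph. Applying the above move a bounded number of times at each step, we find $p_1,\ldots,p_n\in\mathcal T$ with
\[
 \|\bar p_k-\bar q_k\|<\rho,\qquad |p_{k-1}^{-1}p_k|\le C,
\]
where $C$ does not depend on $\mathcal S_0$. Lemma~\ref{lem:drift} applies to $d_k:=q_k^{-1}p_k$. If the radius of $\mathcal S_0$ is large enough, it gives $|p_n|=|d_n|<n$. This contradicts the choice of $p_0$.
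\end{proof}

\section{Stabilisers as obstruction}
\label{sec:obstruction}

We now prove Theorems~\ref{thm:B} and~\ref{thm:A}. Let $G$ and $X$ be as in Theorem~\ref{thm:B}. Fix a Knudsen system and $m$, $\Omega_m$, $\Omega_{m+1}$ as in Section~\ref{sec:systems}. We may assume that $X$ is smooth. Suppose that a unipotent subgroup $U\subseteq G$ does not act generically freely. Non-trivial unipotent groups have positive dimension, so by semicontinuity every stabiliser $U_x$ has positive dimension.

The idea is to build a linkage. Tuples of $m$ points serve as rigid bodies, and single points serve as hinges about which the bodies turn by means of the stabilisers. In Step~1 we find a nilpotent group to index the bodies. In Step~2 we move one distant body without changing the centre of a configuration of fixed size. In Step~3 the percolation result shows that the hinges forbid this motion, whereas Proposition~\ref{pro:lifting} says that they allow it.

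\subsection*{Step 1}
There is a non-empty $U$-stable affine open subset $X_0\subseteq X$. Indeed, by \cite{sumihiro} some $U$-stable open subset embeds equivariantly into a projective space, and the ideal of its boundary in its closure contains a non-zero $U$-invariant form of positive degree. Embed $X_0$ as a closed subset of a $U$-module $M$ and put $r:=\dim M$. For $\gamma\in U(\FF)$ we have $(1-\gamma)^r=0$ on $M\otimes\FF$, that is
\[
 y\ =\ \sum_{j=1}^r(-1)^{j-1}\binom rj\,\gamma^jy.
\]
The coefficients add up to $1$. Thus, for $y\in X(\FF)$ and $x\in X_0$,
\begin{equation}
\label{eq:interpolation}
 \lim\gamma^jy=x\ \text{ for }j=1,\ldots,r\qquad\Longrightarrow\qquad\lim y=x.
\end{equation}

Set $s:=m\dim U+1$. Choose general points $a\in X^m$ and $x_1,\ldots,x_s\in X_0$. Then all $(a,x_i)$ lie in $\Omega_{m+1}$, and any $m$ of the $x_i$ form a point of $\Omega_m$. Consider the equations
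\begin{equation}
\label{eq:relations}
 \gamma_1^{\,1^j}\,\gamma_2^{\,2^j}\cdots\gamma_s^{\,s^j}\ =\ 1,\qquad j=0,\ldots,m-1,
\end{equation}
on $U_{x_1}\times\ldots\times U_{x_s}$. Their solution set is a non-empty fibre of a morphism to $U^m$, so its dimension is at least $s-m\dim U=1$. It is affine, and hence it has a non-integral $\FF$-point $(\gamma_1,\ldots,\gamma_s)$. Fix such a point, and let $\gamma$ be one of the $\gamma_i$ which is not integral.

The group $\Gamma\subseteq U(\FF)$ generated by the $\gamma_i$ is nilpotent and torsion-free. By \eqref{eq:relations}, a homomorphism $\ell\colon\Gamma\to\RR$ satisfies $\sum_ii^j\ell(\gamma_i)=0$ for $j=0,\ldots,m-1$. By Vandermonde's determinant, $\ell\neq0$ forces $\ell(\gamma_i)\ne0$ for more than $m$ indices. So Proposition~\ref{pro:percolation} gives a finite set $\mathcal S_0\subseteq\Gamma$ with closure $\Gamma$.

\subsection*{Step 2}
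Let $\LL\subseteq\FF$ be the algebraic closure of the field generated over $\KK$ by $\eps$ and the coordinates of the $\gamma_i$. Choose points $b_p$ for $p\in\mathcal S_0$ and $b_*$ in $X^m(\FF)$, jointly generic over $\LL$, such that
\[
 \lim p^{-1}b_p\ =\ a,\qquad \lim b_*\ =\ a.
\]
With $\gamma^\lambda:=\exp(\lambda\log\gamma)$ and $k:=m(|\mathcal S_0|+1)$ we define
\[
 b(\lambda)\ :=\ \big((b_p)_{p\in\mathcal S_0},\ \gamma^\lambda b_*\big)\ \in\ X^k(\FF).
\]
For every $\lambda\in\LL$ this tuple is generic over $\KK$. Since $\log\gamma$ is not integral, there is a positive rational power $\theta$ of $\eps$ such that $\gamma^\theta$ is still not integral.

All these data are defined over the fraction field of some $\OO_0=\KK[[\eps^{1/e}]]$. So $\lambda\mapsto\pi_k(b(\lambda))$ is a rational map from the affine line over $\OO_0$ to $W_k$. As $W_k$ is complete, it is defined at the generic point of the special fibre, and hence at all but finitely many points of that fibre. Choose an integer $\nu$ such that it is defined at the point $\nu$ of the special fibre and $\gamma^\nu\notin\mathcal S_0$. The sections $\lambda=\nu$ and $\lambda=\nu+\theta$ both pass through this point, so
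\begin{equation}
\label{eq:same_centre}
 c(b(\nu))\ =\ c(b(\nu+\theta)).
\end{equation}

\subsection*{Step 3}
By the choice of $\mathcal S_0$ there are distinct elements $p_1,\ldots,p_l=\gamma^\nu$ outside $\mathcal S_0$, each determined by $\mathcal S_0$ together with its predecessors. Put $\mathcal S:=\mathcal S_0\cup\{p_1,\ldots,p_l\}$. We call $(q,p,i)$ an {\it incidence} if $q,p\in\mathcal S$ and $q\in p\langle\gamma_i\rangle$. In this case $q^{-1}px_i=x_i$ holds, because $\gamma_i$ fixes $x_i$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Set $b_{p_l}:=\gamma^\nu b_*$. Choose $b_p\in X^m(\FF)$ close to $pa$ for $p=p_1,\ldots,p_{l-1}$, and choose $y_{p,i}\in X(\FF)$ close to $px_i$ for all $p\in\mathcal S$ and all $i$. We can arrange that the whole tuple
\[
 \mathbf y\ :=\ \big((b_p),(y_{p,i})\big)\ \in\ X^n(\FF)
\]
is generic over $\KK$ and that $\lim q^{-1}(b_q,y_{p,i})=(a,x_i)$ holds for each of the finitely many incidences. By Lemma~\ref{lem:frames}~(ii) this gives
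\begin{equation}
\label{eq:incidence}
 c(b_q,y_{p,i})\ =\ \pi_{m+1}(a,x_i).
\end{equation}

The tuple $\mathbf y$ extends $b(\nu)$. By \eqref{eq:same_centre} and Proposition~\ref{pro:lifting}, the tuple $b(\nu+\theta)$ has an extension $\mathbf y'=((b'_p),(y'_{p,i}))$ with $c(\mathbf y')=c(\mathbf y)$ and with all $(b'_q,y'_{p,i})$ in $\Omega_{m+1}(\FF)$. Thus
\[
 b'_p=b_p\quad\text{for }p\in\mathcal S_0,\qquad\qquad b'_{p_l}=\gamma^{\nu+\theta}b_*.
\]
Since the forgetful maps are morphisms, \eqref{eq:incidence} holds for $\mathbf y'$ as well. So for every incidence, Lemma~\ref{lem:frames}~(ii) provides an element $g_q\in G(\FF)$ with
\begin{equation}
\label{eq:frames}
 \lim g_q^{-1}b'_q\ =\ a,\qquad\qquad\lim g_q^{-1}y'_{p,i}\ =\ x_i.
\end{equation}
By Lemma~\ref{lem:frames}~(i), the first equation determines $g_q$ up to a right factor with limit $1$. Such a factor does not affect the second equation. Hence we may take $g_q$ to depend only on $q$.

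We claim that $g_q=q$ is a valid choice for all $q\in\mathcal S$. For $q\in\mathcal S_0$ this follows from $b'_q=b_q$. Let $p$ be one of $p_1,\ldots,p_l$, and assume the claim for its predecessors. As $p$ is determined by $\mathcal S_0$ and its predecessors, \eqref{eq:frames} gives $m$ indices $i$, each with a sign, such that
\[
 \lim\,\gamma_i^{\mp j}\,p^{-1}y'_{p,i}\ =\ x_i\qquad\text{for }j=1,\ldots,r.
\]
By \eqref{eq:interpolation} we get $\lim p^{-1}y'_{p,i}=x_i$ for these $i$. The incidences $(p,p,i)$ give $\lim g_p^{-1}y'_{p,i}=x_i$ too. These $m$ points $x_i$ form a point of $\Omega_m$, so Lemma~\ref{lem:frames}~(i) yields $\lim p^{-1}g_p=1$. This proves the claim.

For $q=p_l=\gamma^\nu$ the claim says $\lim\gamma^\theta b_*=a$. Since also $\lim b_*=a$, Lemma~\ref{lem:frames}~(i) shows that $\gamma^\theta$ is integral. This contradicts the choice of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
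Write $G=T\times U$ with a torus $T$ and a unipotent group $U$. If there is a Knudsen system, then $U$ acts generically freely by Theorem~\ref{thm:B}. So does $T$, being a faithfully acting torus. A stabiliser contains the Jordan components of its elements, hence $G$ acts generically freely.

Conversely, let the action be generically free. As $G$ is connected and solvable, Rosenlicht's cross-section theorem \cite[Theorem~10]{rosenlicht} shows that $X$ is equivariantly birational to $G\times Y$, where $Y$ is normal and projective with trivial action. Let $Q_n$ be the space constructed for $U$, or a point if $U=1$. The forgetful maps of the Losev-Manin spaces are flat \cite{losev_manin}. Together with Proposition~\ref{pro:forget} this shows that
\[
 W_n\ :=\ (\overline L_n)^{\dim T}\times Q_n\times Y^n
\]
is a Knudsen system.
\end{proof}

\end{document}
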